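\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Los}{\mathfrak{M}}
\newcommand{\Over}{\mathfrak{S}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\BM}{\mathfrak{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
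\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\title{Loschmidt echo of individual states for deformed Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_1=D_1+W$ and $H_2=D_2+W$ be two deformations of one $N\times N$ Wigner matrix. Their Loschmidt echo was known to decay exponentially, at a rate $\Gamma\sim N^{-1}\Tr(D_1-D_2)^2$, after averaging over the initial state and sending $N\to\infty$ first. We prove this decay for every state in a bulk energy shell of width $\ll\Gamma$, for all small $\Gamma\ge N^{-1+\epsilon}$, and we show that it fails in shells of width $\gg\Gamma$. For eigenstates and $\Gamma\lesssim N^{-1/3}$ we follow the decay to the saturation time and find a time-averaged plateau at $(N\Gamma)^{-1}N^{o(1)}$. The proofs rest on a local law in operator norm.
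\end{abstract}

\maketitle

{\footnotesize
\noindent\textit{Keywords:} Loschmidt echo, deformed Wigner matrix, local law, Breit--Wigner profile.

\noindent\textit{2020 Mathematics Subject Classification:} 60B20, 82C10.\par}

\section{Introduction}

Suppose that a normalized state $\psi\in\C^N$ evolves for a time $t$ under a Hamiltonian $H_1$, and that one tries to undo this evolution by running a slightly different Hamiltonian $H_2$ backwards. The success of the attempt is measured by the \emph{overlap function} and the \emph{Loschmidt echo} \cite{Peres,JP},
\begin{equation}\label{eq:echo}
\Over_\psi(t):=\langle\psi,U(t)\psi\rangle,\qquad \Los_\psi(t):=|\Over_\psi(t)|^2,\qquad U(t):=\ee^{\ii tH_2}\ee^{-\ii tH_1}.
\end{equation}
For a chaotic system and a state of well-defined energy, the physics literature \cite{JSB,GPSZ} predicts three stages. A brief parabolic decay is followed by an exponential decay $\ee^{-\Gamma t}$, with $\Gamma$ given by Fermi's golden rule. The echo then saturates at the inverse of an effective dimension.

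Erd\H{o}s, Henheik and Kolupaiev \cite{EHK} established the first two stages for $H_j=D_j+W$, where $W$ is a Wigner matrix and $D_1,D_2$ are deterministic. Write $\Delta^2:=N^{-1}\Tr(D_1-D_2)^2$. Their result concerns an echo $\overline{\Los}$ in which the overlap is averaged over an energy window of width $\eta_0$. Assuming that the solutions of the Matrix Dyson Equation are bounded on the whole spectrum, they proved \cite[Theorem~2.4]{EHK} that
\begin{equation}\label{eq:old}
\overline{\Los}(t)=\ee^{-\Gamma t}+\mathcal O\Big(\frac{1+\log t}{t}+\Delta|\log\Delta|+\frac{\eta_0|\log\Delta|}{\Delta}\Big)+\mathcal O_\prec\Big(\frac{C(t)}{N}\Big),\qquad 1\le t\lesssim\Delta^{-2},
\end{equation}
with $\Gamma\sim\Delta^2$ and an unspecified $C(t)$. They left open whether an individual state can deviate from this average \cite[Remark~2.7]{EHK}, and their time range ends well before saturation.

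Several other works are close to this problem. Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{CEHK} proved two-resolvent local laws for $H_1,H_2$ down to the optimal scale and deduced upper bounds on eigenvector overlaps. These laws test resolvents against deterministic matrices and vectors, whereas a state localized in energy depends on $W$. Parraud and Schnelli \cite{PS} approximated traces and deterministic matrix elements of products such as $U(t)$, with errors $t^4N^{-1+\epsilon}$ and $t^4N^{-1/2+\epsilon}$. When $H_2-H_1$ is itself a random matrix independent of $H_1$, the Lorentzian eigenvector profile behind the exponential decay is well understood; see \cite{AB,Benigni} and the recent paper \cite{CEH}. That independence is absent in our model.

\bigskip

Our main result (Theorem \ref{thm:main}) removes the averaging. Let $\Pi$ be the spectral projection of $H_1$ onto a bulk shell of width $\eta_0\ge N^{-1+\epsilon}$. With very high probability, for all $t\ge0$,
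\begin{equation}\label{eq:new}
\sup_{\psi\in\Ran\Pi,\ \|\psi\|=1}\big|\Los_\psi(t)-\ee^{-\Gamma t}\big|\lesssim\Delta^2+\zeta\log(2+1/\zeta),\qquad\zeta:=\sqrt{\eta_0(1+t)}.
\end{equation}
Here $\Delta$ is small and may depend on $N$ in any way, and no assumption is made on the spectrum outside the shell. For a single eigenstate, \eqref{eq:new} resolves the decay as soon as $\Delta\ge N^{-1/2+\epsilon}$, that is, as soon as $\Gamma$ exceeds the level spacing by a small power of $N$. The term $\Delta^2$ is optimal. The averaged law \eqref{eq:old} follows with a smaller $N$-independent error (Corollary \ref{cor:av}).

On the time scale $1/\Gamma$, the bound \eqref{eq:new} is small when $\eta_0\ll\Gamma$. This threshold is sharp: if $\eta_0\gg\Gamma$, then at each time some state in the shell is recovered almost perfectly (Theorem \ref{thm:wide}). Finally, for eigenstates and $N^{-1/2+\epsilon}\le\Delta\le N^{-1/6}$, the exponential law holds with small \emph{relative} error almost until $t_s=\Gamma^{-1}\log(N\Gamma)$, and the time-averaged echo saturates at $(N\Gamma)^{-1}N^{o(1)}$ (Theorem \ref{thm:sat}). Some upper restriction on $\Delta$ is necessary, since for fixed $\Delta$ the exponential law is false at large $N$-independent times (Remark \ref{rmk:opt}).

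We do not obtain the plateau pointwise in time, and for $\Delta>N^{-1/6}$ our upper bound on it contains an additional $\Delta^4$. The crossover regime $\Delta\sim N^{-1/2}$ is not treated.

\bigskip

All these results come from one estimate, Theorem \ref{thm:LL}. It says that the resolvent of $H_2$, compressed to a shell of $H_1$ that is narrower than the imaginary part of the spectral parameter, is close to a scalar \emph{in operator norm}. The relative error is the square root of the ratio of the two scales, in analogy with the $\sqrt\eta$-rule of \cite{CESmulti}, and there is no loss of a factor $N^\epsilon$.

We prove it first for matrices with a Gaussian component by the method of characteristics \cite{Pastur,SW}, and then remove this component by a comparison argument. This two-step scheme goes back to \cite{CESmeso} and was applied to two deformations in \cite{CEHK}. The comparison uses moment matching \cite{TV} together with the interpolation and the induction on scales of \cite{KY}. We add two ingredients. Along the flow we control Schatten norms up to order $(\log N)^2$ through a Catalan-type recursion. In the comparison we avoid resolvent expansions: the estimate being proved is uniform in the deformations, so it survives perturbations of many entries at once, and analyticity and Parseval's identity then show that a typical entry has little influence.

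\subsection*{Notations}
We write $\langle Q\rangle:=N^{-1}\Tr Q$. The operator norm is $\|Q\|$, and $\|Q\|_k:=(\Tr|Q|^k)^{1/k}$. The constants $c,C$ and those implicit in $\lesssim$, $\sim$, $\mathcal O$ may depend on the parameters $L,\kappa,C_p$ introduced below. An event holds \emph{with very high probability} (w.v.h.p.) if its complement has probability at most $N^{-\mathsf D}$ for every fixed $\mathsf D$ and all large $N$. The threshold on $N$ depends only on $\mathsf D$ and the fixed parameters. The notations $X\prec Y$ and $X=\mathcal O_\prec(Y)$ mean that $|X|\le N^\xi Y$ w.v.h.p.\ for every fixed $\xi>0$. In proofs, $\xi>0$ is fixed and much smaller than $\epsilon$.

\section{Main results}

Throughout, $H_j=D_j+W$ and $G_j(z):=(H_j-z)^{-1}$ for $j=1,2$. The $D_j$ are deterministic Hermitian matrices with $\|D_j\|\le L$, and $W$ is as follows.

\begin{assumption}[Wigner matrix]\label{ass:W}
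The entries of $W=W^*$ on and above the diagonal are independent, with laws $N^{-1/2}\chi_{\mathrm d}$ and $N^{-1/2}\chi_{\mathrm{od}}$, respectively. Both variables are centered, $\chi_{\mathrm d}$ is real, and $\chi_{\mathrm{od}}$ is real or complex with $\E|\chi_{\mathrm{od}}|^2=1$. Moreover, $\E|\chi_{\mathrm d}|^p+\E|\chi_{\mathrm{od}}|^p\le C_p$ for all $p$.
\end{assumption}

Put $V:=D_2-D_1$ and $\Delta^2:=\langle V^2\rangle>0$. We assume $\langle V\rangle=0$, since adding a scalar to $V$ only changes the phase of $U(t)$. For $\Im z>0$, let $M_j(z)$ be the solution of the Matrix Dyson Equation (MDE)
\begin{equation}\label{eq:MDE}
M_j=(D_j-\omega_j)^{-1},\qquad\omega_j:=z+m_j,\qquad m_j:=\langle M_j\rangle,\qquad\Im m_j>0.
\end{equation}
The function $m_j$ extends continuously to $\R$ and is the Stieltjes transform of a density $\rho_j$ supported in $[-L-2,L+2]$; see \cite{Biane}. For fixed $\kappa>0$ the \emph{bulk} is $\mathbf B_\kappa:=\{E:\rho_1(E)\ge\kappa\}$.

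For $E\in\mathbf B_\kappa$ set $P:=\Im M_1(E)/\Im m_1(E)$ and define the \emph{self-energy}
\begin{equation}\label{eq:Sigma}
\Sigma_E(z):=\langle PV\rangle-\langle PVM_2(z)V\rangle+\frac{\langle PVM_2(z)\rangle\langle PM_2(z)V\rangle}{\langle PM_2(z)\rangle}.
\end{equation}
By Lemma \ref{lem:res} below, $(E-z+\Sigma_E(z))^{-1}$ is the Stieltjes transform of a compactly supported probability measure $\mu_E$, whose variance is $\gamma:=\langle PV^2\rangle-\langle PV\rangle^2\sim\Delta^2$. For small $\Delta$, its continuation across the real axis has exactly one pole $z_E$ near $E$. We define the \emph{shift} and the \emph{decay rate} by
\[
\ms=\ms(E):=\overline{z_E}-E,\qquad\Gamma=\Gamma(E):=2\Im\ms(E)\sim\Delta^2.
\]
This is a variant of the shift of \cite{EHK}. Finally, $\Pi=\Pi_{E,\eta_0}$ denotes the spectral projection of $H_1$ onto $[E-\eta_0,E+\eta_0]$.

\subsection{Narrow shells}

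\begin{theorem}[Loschmidt echo of every state]\label{thm:main}
Fix $L,\kappa,\epsilon>0$ and let $W$ satisfy Assumption \ref{ass:W}. There is a constant $\Delta_0>0$ such that the following hold w.v.h.p., simultaneously for all $E\in\mathbf B_\kappa$, $\eta_0\ge N^{-1+\epsilon}$ and $t\ge0$. Put $\zeta:=\sqrt{\eta_0(1+t)}$.
\begin{itemize}
\item[(i)] \textnormal{[Exponential decay]} If $\Delta\le\Delta_0$, then
\begin{equation}\label{eq:main}
\big\|\Pi\big(U(t)-\ee^{\ii t\ms}\big)\Pi\big\|\lesssim\Delta^2+\zeta\log(2+1/\zeta).
\end{equation}
In particular, \eqref{eq:new} holds.
\item[(ii)] \textnormal{[Exact profile]} For every fixed $\theta>0$, without any smallness assumption on $\Delta$,
\begin{equation}\label{eq:profile}
\Big\|\Pi\Big(U(t)-\int\ee^{\ii t(y-E)}\mu_E(\dif y)\Big)\Pi\Big\|\le\theta+C_\theta\,\zeta\log(2+t).
\end{equation}
\end{itemize}
\end{theorem}

Let $u_i$ be a normalized eigenvector of $H_1$ with eigenvalue $\lambda_i\in\mathbf B_\kappa$. Taking $E=\lambda_i$ and $\epsilon$ arbitrarily small in \eqref{eq:main} gives, simultaneously in $i$ and $t$,
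\begin{equation}\label{eq:eig}
\Over_{u_i}(t)=\ee^{\ii t\ms(\lambda_i)}+\mathcal O(\Delta^2)+\mathcal O_\prec\Big(\sqrt{\tfrac{1+t}{N}}\Big).
\end{equation}

\begin{remark}[Limits of the exponential law]\label{rmk:opt}
Let $D_j=d_j\otimes I$ with fixed matrices $d_j$, so that $\mu_E$ does not depend on $N$. By \eqref{eq:profile}, at each fixed $t$ the echo of an eigenvector with eigenvalue within $N^{-1/2}$ of $E$ converges to $|\widehat\mu_E(t)|^2$. This has two consequences.
\begin{itemize}
\item[(1)] We have $|\widehat\mu_E(t)|^2=1-\gamma t^2+\mathcal O(\Delta^2t^4)$. At a small fixed time this differs from $\ee^{-\Gamma t}$ by order $\Delta^2$, so the first error term in \eqref{eq:main} cannot be reduced.
\item[(2)] If $\widehat\mu_E$ decayed exponentially, then $\mu_E$ would have a real-analytic density on $\R$, contradicting its compact support. This is Khalfin's argument \cite{Khalfin}. Hence $\ee^{\Gamma t}|\widehat\mu_E(t)|^2$ is unbounded, and for fixed $\Delta$ the law $\Los\sim\ee^{-\Gamma t}$ fails long before saturation.
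\end{itemize}
\end{remark}

\subsection{Wide shells}
The averaged echo of \cite{EHK} is
\[
\overline{\Los}(t):=\big|\langle U(t)\Im G_1(E+\ii\eta_0)\rangle/\Im m_1(E+\ii\eta_0)\big|^2.
\]
It obeys the exponential law up to the much larger width $\Delta/|\log\Delta|$, and so does a typical state.

\begin{corollary}[Averaged echo and typical states]\label{cor:av}
Let $E\in\mathbf B_\kappa$ and $N^{-1+\epsilon}\le\eta_0\le\Delta\le\Delta_0$. Let $\Los$ be either $\overline{\Los}$ or $\Los_\psi$, where $\psi$ is uniformly distributed on the unit sphere of $\Ran\Pi$. Then, for each $t\ge0$,
\[
\Los(t)=\ee^{-\Gamma t}+\mathcal O\Big(\Delta^2+\frac{\eta_0|\log\Delta|}{\Delta}\Big)+\mathcal O_\prec\Big(\sqrt{\frac tN}+\frac1{\sqrt{N\eta_0}}\Big).
\]
\end{corollary}

\begin{proof}
By the local law \eqref{eq:1G}, and by L\'evy's concentration on the sphere in the second case, the overlap equals $\sum_i\pi_i\Over_{u_i}(t)+\mathcal O_\prec((N\eta_0)^{-1/2})$. The $\pi_i$ are probability weights with $\sum_{|\lambda_i-E|\ge\ell}\pi_i\lesssim\eta_0/\ell$ for $\eta_0\le\ell\le\Delta$. For $|\lambda_i-E|\le\Delta$, Lemma \ref{lem:res} gives
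\[
|\ee^{\ii t\ms(\lambda_i)}-\ee^{\ii t\ms(E)}|\lesssim t\Delta|\lambda_i-E|\,\ee^{-c\Delta^2t}\lesssim|\lambda_i-E|/\Delta.
\]
Apply \eqref{eq:eig} with $\kappa/2$ and sum dyadically. The resulting error $(\eta_0/\Delta)\log(2+\Delta/\eta_0)$ is at most of order $\Delta^2+\eta_0|\log\Delta|/\Delta$.
\end{proof}

In contrast, the statement about \emph{all} states fails once $\eta_0\gg\Gamma$.

\begin{theorem}[Almost perfect recovery]\label{thm:wide}
Let $N^{-1/2+\epsilon}\le\Delta\le\Delta_0$. Then w.v.h.p., for all $E\in\mathbf B_\kappa$, $\eta_0\in[\Delta^2,\Delta]$ and $t\ge0$, there is a unit vector $\psi\in\Ran\Pi$ with
\[
\Los_\psi(t)\ge1-C\sqrt{\Gamma/\eta_0}.
\]
\end{theorem}

\subsection{Saturation}

\begin{theorem}[Saturation of the echo]\label{thm:sat}
Let $N^{-1/2+\epsilon}\le\Delta\le\Delta_0$ and fix $\xi>0$. The following hold w.v.h.p.\ for all normalized eigenvectors $u$ of $H_1$ with eigenvalue $E\in\mathbf B_\kappa$. Put $t_s:=\Gamma^{-1}\log(N\Gamma)$.
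\begin{itemize}
\item[(i)] For all $T>0$,
\begin{equation}\label{eq:sat}
\frac1T\int_0^T\big|\Over_u(t)-\ee^{\ii t\ms}\big|^2\dif t\lesssim\Delta^4+\frac{N^\xi}{N\Gamma},\qquad\frac1T\int_0^T\Los_u(t)\,\dif t\gtrsim\frac1{N\Gamma}.
\end{equation}
\item[(ii)] If $\Delta\le N^{-1/6}$, then $\Los_u(t)=(1+o(1))\ee^{-\Gamma t}$ uniformly in $0\le t\le(1-\epsilon)t_s$. Moreover,
\[
\frac1{N\Gamma}\lesssim\frac1T\int_{t_s}^T\Los_u(t)\,\dif t\lesssim\frac{N^\xi}{N\Gamma},
\]
where the upper bound holds for all $T\ge2t_s$ and the lower bound for all $T\ge N(\log N)^2$.
\end{itemize}
\end{theorem}

Sections \ref{sec:main} and \ref{sec:widesat} derive these theorems from a local law and two deterministic lemmas. The lemmas are proved in Section \ref{sec:det}, and the local law in Sections \ref{sec:flow} and \ref{sec:comp}. We decrease $\Delta_0$ whenever needed.

\section{Decay in narrow shells: Proof of Theorem \ref{thm:main}}\label{sec:main}

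\subsection{Step (i): Local law in operator norm}
Let $\cD_j=\cD_j(\kappa):=\{z:\Im z\ge0,\ \Im m_j(z)\ge\kappa\}$. For $w\in\cD_1$ and $\Im z>0$ put $M_+:=M_1(w)$, $M_-:=M_+^*$, and
\begin{equation}\label{eq:c}
p_\pm:=\langle M_\pm M_2(z)\rangle,\qquad\mc(w,z):=\frac1{2\ii\Im m_1(w)}\Big(\frac{p_+}{1-p_+}-\frac{p_-}{1-p_-}\Big).
\end{equation}
We use two known results.

\begin{proposition}[Known resolvent laws]\label{prop:known}
\leavevmode
\begin{itemize}
\item[(a)] \textnormal{(\cite{HKR,EKS}; see also \cite[(2.4)]{EHK}.)} Simultaneously for $z\in\cD_j$ with $\eta:=\Im z\ge N^{-1+\epsilon}$,
\begin{equation}\label{eq:1G}
|\langle G_j(z)\rangle-m_j(z)|\prec\frac1{N\eta},\qquad\max_{a,b}|(G_j(z)-M_j(z))_{ab}|\prec\frac1{\sqrt{N\eta}}.
\end{equation}
\item[(b)] \textnormal{(\cite[Proposition~4.1]{EHK}.)} If $\Im w,\Im z\sim1$, then $\langle G_1(w)G_2(z)\rangle=p_+/(1-p_+)+\mathcal O_\prec(1/N)$. The same holds for $G_1(w)^*$ with $p_-$ in place of $p_+$.
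\end{itemize}
\end{proposition}

Our main technical result is the following. It does not require $\Delta$ to be small.

\begin{theorem}[Local law in operator norm]\label{thm:LL}
Fix $L,\kappa,\epsilon>0$. W.v.h.p., simultaneously for all $w\in\cD_1$ and $z\in\cD_2$ with $N^{-1+\epsilon}\le\eta_1:=\Im w\le\eta_2:=\Im z$,
\begin{equation}\label{eq:LL}
\eta_1^2\,\big\|G_1(w)\big(G_2(z)-\mc(w,z)\big)G_1(w)^*\big\|\lesssim|\mc(w,z)|\sqrt{\eta_1/\eta_2}.
\end{equation}
\end{theorem}

\subsection{Step (ii): Stability and the resonance}\label{sec:detstate}

\begin{lemma}[Stability]\label{lem:stab}
\leavevmode
\begin{enumerate}
\item Let $M,M'$ solve the MDE with bounded deformations $D,D'$ at $z,z'$, and let $m,m'$ be their normalized traces. If $\Im m\ge\kappa$, then
\[
|z|+\|M\|+\|M^{-1}\|\lesssim1,\qquad|m-m'|\lesssim|z-z'|+\langle|D-D'|^2\rangle^{1/2}.
\]
If also $\Im m'\gtrsim1$, then $\langle|M-M'|\rangle\lesssim|z-z'|+\langle|D-D'|\rangle$.
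\item For $w\in\cD_1$ and $z\in\cD_2$, put $\beta:=|1-p_-|$. Then
\[
1-|p_\pm|\gtrsim\Im z,\qquad|1-p_+|\sim|p_+-p_-|\sim1,\qquad|\mc(w,z)|\sim1/\beta.
\]
\item Replace $w$ by $w'$ and both $D_j$ by $D_j+Z$, in such a way that the spectral parameters stay in the corresponding domains. If $\varepsilon:=|w-w'|+\langle|Z|\rangle\lesssim\Im z$, then the new value $\mc'$ satisfies $|\mc'/\mc-1|+|\mc/\mc'-1|\lesssim\varepsilon/\Im z$. Moreover, $|\mc(w,z')|\lesssim|\mc(w,z)|$ for $z'\in\cD_2$ with $|z-z'|\lesssim\Im z'$.
\end{enumerate}
\end{lemma}

\begin{lemma}[The resonance]\label{lem:res}
Let $E\in\mathbf B_\kappa$.
\begin{enumerate}
\item We have $\mc(E,z)=(E-z+\Sigma_E(z))^{-1}$. This is the Stieltjes transform of a probability measure $\mu_E$ with variance $\gamma\sim\Delta^2$. On $\{\rho_2<\kappa/2\}$, the measure $\mu_E$ has a density bounded by $C\rho_2$.
\item There is a constant $r_0\in(0,1)$ such that the following hold for $\Delta\le\Delta_0$. The upper half of the disc $|z-E|\le5r_0$ lies in $\cD_1\cap\cD_2$. The function $\Sigma_E$ extends holomorphically to this disc, where $z=E+\Sigma_E(z)$ has a unique solution $z_E=E_*-\ii\Gamma/2$. We have $\Gamma\sim\Delta^2$ and $|\ms|+|\partial_E\ms|\lesssim\Delta$, and
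\begin{align}
|\mc(E,z)|&\lesssim|z-z_E|^{-1}&&\text{for }|z-E_*|\le3r_0,\label{eq:cbound}\\
\mu_E(\{|y-E_*|>\ell\})&\lesssim\Gamma/\ell&&\text{for }0<\ell\le r_0,\label{eq:tail}\\
\textstyle\int\ee^{\ii t(y-E)}\mu_E(\dif y)&=\ee^{\ii t\ms}+\mathcal O(\Delta^2)&&\text{for }t\ge0.\label{eq:FT}
\end{align}
\end{enumerate}
\end{lemma}

\subsection{Step (iii): Functional calculus}
We work on the event of Theorem \ref{thm:LL}. Let $E\in\mathbf B_\kappa$, $w=E+\ii\eta_0\in\cD_1$ and $\eta_0\ge N^{-1+\epsilon}$. Since $\|\Pi(H_1-w)\|\le\sqrt2\eta_0$, the bound \eqref{eq:LL} and Lemma \ref{lem:stab}(3) give
\begin{equation}\label{eq:shell}
\|\Pi(G_2(z)-\mc(E,z))\Pi\|\lesssim|\mc(E,z)|\sqrt{\eta_0/\Im z}\qquad\text{for }z\in\cD_2,\ \Im z\ge\eta_0.
\end{equation}
To reach smaller imaginary parts we use two elementary facts. First, $\|QXQ^*\|\le\|Q|X|Q^*\|$ for normal $X$. Second, by the resolvent identity,
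\begin{equation}\label{eq:mono}
|G_2(x+\ii y)-G_2(x+\ii y')|\le(y'/y)\Im G_2(x+\ii y')\qquad\text{for }0<y\le y',
\end{equation}
and the same holds for $\mc(E,\cdot)$. If $x+\ii\eta_0\in\cD_2$, it follows that
\begin{equation}\label{eq:small}
\|\Pi G_2(x+\ii y)\Pi\|+|\mc(E,x+\ii y)|\lesssim(\eta_0/y)\,|\mc(E,x+\ii\eta_0)|\qquad\text{for }0<y\le\eta_0.
\end{equation}

\begin{lemma}[Smooth functions of $H_2$]\label{lem:HS}
Let $\eta\ge\eta_0$ and $f\in C_c^2(\R)$. Assume that $\|f\|_\infty+\eta\|f'\|_\infty+\eta^2\|f''\|_\infty\lesssim1$ and $\supp f+\ii[0,\eta]\subset\cD_2$. Then
\[
\Big\|\Pi\Big(f(H_2)-\int f\dif\mu_E\Big)\Pi\Big\|\lesssim\sqrt{\frac{\eta_0}{\eta}}\,\mathcal I,\qquad\mathcal I:=\frac1\eta\int_0^\eta\int_{\supp f}|\mc(E,x+\ii(y\vee\eta_0))|\,\dif x\,\dif y,
\]
and $\mathcal I\lesssim\log(2+1/\eta)$.
\end{lemma}

\begin{proof}
Extend $f$ to $\widetilde f(x+\ii y):=(f(x)+\ii yf'(x))\chi(y/\eta)$, where $\chi$ is a cutoff equal to one near zero and supported in $[-1,1]$. Then $|\bar\partial\widetilde f|\lesssim|y|\eta^{-2}$. Insert \eqref{eq:shell} and \eqref{eq:small} into the Helffer--Sj\"ostrand formula, taking adjoints for $y<0$. This gives the first bound. The second holds because $\mc(E,\cdot)$ is the Stieltjes transform of a probability measure and $\cD_2$ is bounded.
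\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any cutoff $0\le\chi\le1$ we have $\|\Pi\ee^{\ii tH_2}(1-\chi(H_2))\Pi\|\le\|\Pi(1-\chi(H_2))\Pi\|$. Also, $U(t)\Pi=\ee^{\ii t(H_2-E)}\Pi+\mathcal O(\zeta^2)$. Suppose that Lemma \ref{lem:HS} applies to both $\chi(y)$ and $\ee^{\ii ty}\chi(y)$ with some $\eta\sim(1+t)^{-1}$. Then
\begin{equation}\label{eq:cut}
\Big\|\Pi\Big(U(t)-\int\ee^{\ii t(y-E)}\mu_E(\dif y)\Big)\Pi\Big\|\le2\int(1-\chi)\dif\mu_E+C\zeta(1+\mathcal I).
\end{equation}
We may assume $\eta_0\le\eta$, since otherwise $\zeta\gtrsim1$ and both claims are trivial.

\smallskip\noindent\underline{Part (i):} Take $\eta:=r_0/(1+t)$ and $\ell:=\min\{r_0,(\Gamma+\eta)/\zeta\}\ge\eta$. Let $\chi$ equal one for $|y-E_*|\le\ell$ and vanish for $|y-E_*|\ge2\ell$. By \eqref{eq:tail} and \eqref{eq:cbound},
\[
\int(1-\chi)\dif\mu_E\lesssim\Gamma+\zeta,\qquad\mathcal I\lesssim\frac1\eta\int_0^\eta\log\Big(2+\frac{\ell}{\Gamma+y}\Big)\dif y\lesssim\log(2+1/\zeta).
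\]
Now \eqref{eq:cut} and \eqref{eq:FT} give \eqref{eq:main}.

\smallskip\noindent\underline{Part (ii):} For a small $\kappa'>0$, let $\chi$ equal one on $\{\rho_2\ge2\kappa'\}$ and be supported in $\{\rho_2\ge\kappa'\}$. By Lemma \ref{lem:stab}(1), we can choose $\chi$ with derivatives bounded in terms of $\kappa'$. By Lemma \ref{lem:res}(1), $\int(1-\chi)\dif\mu_E\le C\kappa'\le\theta/2$ if $\kappa'$ is small enough. Apply \eqref{eq:cut} with $\kappa'$ in place of $\kappa$ and with $\eta:=c_\theta/(1+t)$.
\end{proof}

\section{Wide shells and saturation: Proof of Theorems \ref{thm:wide} and \ref{thm:sat}}\label{sec:widesat}

Let $\mu^u$ be the spectral measure of $H_2$ in a bulk eigenvector $u$ of $H_1$. We apply the results of Section \ref{sec:main} to a shell of width $N^{-1+\xi}$ centered at the eigenvalue of $u$. We also use a standard consequence of \eqref{eq:1G}: for smooth bumps $f$ in the bulk, of width at least $N^{-1+\epsilon}$, one has $\Tr f(H_j)=N\int f\rho_j+\mathcal O_\prec(1)$.

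\begin{proof}[Proof of Theorem \ref{thm:wide}]
Fix a smooth bump $0\le\chi\le1$ supported in $[-1,1]$ and set
\[
\mathcal A:=\chi\big((H_1-E)/\eta_0\big),\qquad\mathcal B:=\chi\big((H_2-E_*)/\eta_0\big),\qquad\varepsilon:=\Delta/\sqrt{\eta_0}\ge\Delta.
\]
Let $|\lambda_i-E|\le\eta_0$. We have $\Re z_{\lambda_i}-E_*=\lambda_i-E+\mathcal O(\Delta\eta_0)$. Hence Lemma \ref{lem:HS} and \eqref{eq:tail} with $\ell=\Delta\sqrt{\eta_0}$ give
\[
\langle u_i,\mathcal Bu_i\rangle=\chi\Big(\frac{\lambda_i-E}{\eta_0}\Big)+\mathcal O\Big(\Delta+\frac\ell{\eta_0}+\frac\Gamma\ell+\frac{N^\xi}{\sqrt{N\eta_0}}\Big)=\langle u_i,\mathcal Au_i\rangle+\mathcal O(\varepsilon).
\]
Since $\Tr\mathcal A^2\sim N\eta_0$, it follows that $\Tr\mathcal A\mathcal B=(1+\mathcal O(\varepsilon))\Tr\mathcal A^2$. By Lemma \ref{lem:stab}(1), $\rho_2(E_*+x)=\rho_1(E+x)+\mathcal O(\Delta)$ for $|x|\le\eta_0$, so also $\Tr\mathcal B^2=(1+\mathcal O(\varepsilon))\Tr\mathcal A^2$. Therefore
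\[
\|[U(t),\mathcal A]\|_2^2=\|[\ee^{\ii tH_2},\mathcal A-\mathcal B]\|_2^2\le4\|\mathcal A-\mathcal B\|_2^2\lesssim\varepsilon\|\mathcal A\|_2^2.
\]
In an orthonormal eigenbasis $U(t)\phi_k=\ee^{\ii\theta_k}\phi_k$, this reads
\[
\sum_k\|(U(t)-\ee^{\ii\theta_k})\mathcal A\phi_k\|^2\lesssim\varepsilon\sum_k\|\mathcal A\phi_k\|^2.
\]
For some $k$, the unit vector $\psi:=\mathcal A\phi_k/\|\mathcal A\phi_k\|\in\Ran\Pi$ thus satisfies $\|(U(t)-\ee^{\ii\theta_k})\psi\|^2\lesssim\varepsilon$. Hence $|\Over_\psi(t)|\ge1-C\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
We may assume that $\xi$ is small. Let $\eta_0:=N^{-1+\xi}$. Lemma \ref{lem:HS} and \eqref{eq:tail} imply
\begin{equation}\label{eq:tailu}
\mu^u(\{|y-E_*|>2\ell\})\lesssim\Gamma/\ell+\sqrt{\eta_0/\ell}\,\log N\qquad\text{for }\eta_0\le\ell\le r_0.
\end{equation}

\noindent\underline{Upper bound in \eqref{eq:sat}:} For $T\le1/\Gamma$ it follows from \eqref{eq:eig}. Otherwise put $\eta:=1/T<\Gamma$, $\nu:=\mu^u-\mu_E$ and
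\[
h(x):=\int\frac{\eta\,\nu(\dif y)}{(x-y)^2+\eta^2}.
\]
By \eqref{eq:FT} and Plancherel's identity, the average in question is at most $C\Delta^4+C\eta\int h^2$. Let $J:=\{|x-E_*|\le2r_0\}$.

If $\eta\ge\eta_0$, then $|h(x)|\lesssim\sqrt{\eta_0/\eta}\,|x-z_E|^{-1}$ on $J$, by \eqref{eq:shell} and \eqref{eq:cbound}. If $\eta<\eta_0$, then $|h|\lesssim\eta_0/(\eta\Gamma)$ on $J$ by \eqref{eq:small}, while $\int|h|\le2\pi$. In both cases $\eta\int_Jh^2\lesssim\eta_0/\Gamma$.

Next, $\varepsilon:=|\nu|(\{|y-E_*|>r_0\})\lesssim\Delta^2+\sqrt{\eta_0}$. Indeed, this is \eqref{eq:tail} and the argument for \eqref{eq:tailu}, in which the logarithm is absent when $\ell\sim1$. Outside $J$ we have $|h|\lesssim\varepsilon/\eta+\eta$ and $\int_{J^c}|h|\lesssim\varepsilon+\eta$. Therefore $\eta\int_{J^c}h^2\lesssim(\varepsilon+\eta)^2\lesssim\Delta^4+\eta_0$.

\smallskip\noindent\underline{Lower bound in \eqref{eq:sat}:} Let $\pi_j$ be the masses of the atoms of $\mu^u$. The Fej\'er kernel is nonnegative, so
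\[
\frac2T\int_0^T\Los_u(t)\,\dif t\ge\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)|\widehat{\mu^u}(t)|^2\,\dif t\ge\sum_j\pi_j^2.
\]
By \eqref{eq:tailu}, an interval of length $C\Gamma$ carries at least half of $\mu^u$. It contains $\mathcal O(N\Gamma)$ eigenvalues of $H_2$, so Cauchy--Schwarz gives $\sum_j\pi_j^2\gtrsim1/(N\Gamma)$.

\smallskip\noindent\underline{Part (ii):} Now $\Delta^4\lesssim1/(N\Gamma)$. For $t\le(1-\epsilon)t_s$, the error in \eqref{eq:eig} is $\mathcal O_\prec((N\Gamma)^{-1/2})$, whereas $|\ee^{\ii t\ms}|\ge(N\Gamma)^{-(1-\epsilon)/2}$. This proves the first claim. The second follows from \eqref{eq:sat}, because $|\ee^{\ii t\ms}|^2\le1/(N\Gamma)$ for $t\ge t_s$, and $t_s/T=o(1/(N\Gamma))$ for $T\ge N(\log N)^2$.
\end{proof}

\section{Stability and the resonance: Proofs for Section \ref{sec:detstate}}\label{sec:det}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
The imaginary part of the MDE gives $\Im M=(\Im z+\Im m)|M|^2$. Hence
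\begin{equation}\label{eq:ward}
\langle|M|^2\rangle=\frac{\Im m}{\Im m+\Im z}\le1.
\end{equation}
If $\Im m\ge\kappa$, then $\|M\|\le1/\kappa$ and $|z|\le L+2+1/\kappa$, so $\|M^{-1}\|\lesssim1$ and $\Im M\sim1$. As in \cite[Section~5.1]{EHK}, for any matrices with $\langle|X|^2\rangle,\langle|X'|^2\rangle\le1$ we have
\begin{equation}\label{eq:polar}
\Re\big(1-\langle XX'\rangle\big)\ge\tfrac12\langle|X^*-X'|^2\rangle\ge\tfrac12\big|\overline{\langle X\rangle}-\langle X'\rangle\big|^2.
\end{equation}
In particular, $|1-\langle MM'\rangle|\ge\kappa^2/2$. Subtracting the two Dyson equations gives
\[
M-M'=M(D'-D+z-z'+m-m')M',
\]
and hence $(m-m')(1-\langle MM'\rangle)=\langle M(D'-D+z-z')M'\rangle$. These two identities prove (1).

For (2), the bound on $1-|p_\pm|$ follows from \eqref{eq:ward} and Cauchy--Schwarz, and $|1-p_+|\sim1$ follows from \eqref{eq:polar}. Moreover, $p_+-p_-=2\ii\langle(\Im M_1)M_2\rangle$ has modulus at least $2\langle\Im M_1\Im M_2\rangle\sim1$. It remains to note that
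\begin{equation}\label{eq:cprod}
\mc=\frac{p_+-p_-}{2\ii\Im m_1\,(1-p_+)(1-p_-)}.
\end{equation}
For (3), each factor in \eqref{eq:cprod} changes by $\mathcal O(\varepsilon)$ by (1). Each has modulus at least $c\Im z$, both before and after the change. Similarly, $\beta(w,z)\le\beta(w,z')+C|z-z'|\lesssim\beta(w,z')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
\underline{Part (1):} Write $M_1=M_1(E)$ and $M_2=M_2(z)$. By \eqref{eq:ward}, $P=M_1^*M_1=M_1M_1^*\sim1$ and $\langle P\rangle=1$. Put $p_0:=\langle PM_2\rangle$, $b:=1-p_-$ and $\omega:=\omega_2-\omega_1$. From
\[
V=M_2^{-1}-M_1^{-1}+\omega=M_2^{-1}-(M_1^*)^{-1}+\omega_2-\overline\omega_1
\]
we compute
\begin{align*}
\langle PVM_2\rangle&=\langle PM_2V\rangle=b+\omega p_0,\qquad\langle M_1^*M_2V\rangle=z-E-(\omega_2-\overline\omega_1)b,\\
\langle PVM_2V\rangle&=\langle PV\rangle-\langle M_1^*M_2V\rangle+\omega(b+\omega p_0).
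\end{align*}
Insert these into \eqref{eq:Sigma} and use $(\omega_1-\overline\omega_1)p_0=p_+-p_-$. This gives
\[
E-z+\Sigma_E(z)=\frac{b\,\big(b-(\omega_1-\overline\omega_1)p_0\big)}{p_0}=\frac{(1-p_-)(1-p_+)}{p_0}=\frac1{\mc(E,z)}.
\]

Equip $\C^{N\times N}$ with the inner product $(X,X'):=\langle X^*X'\rangle$. Then $M_1$ is a unit vector; let $Q$ project onto its orthogonal complement. Let $D_2$ act by left multiplication. The Schur complement formula shows that the last two terms of \eqref{eq:Sigma} add up to $-(v,(QD_2Q-\omega_2)^{-1}v)$, where $v:=Q(VM_1)$. Here
\[
(v,v)=\gamma=\langle P(V-\langle PV\rangle)^2\rangle\sim\Delta^2,
\]
since $P\sim1$ and $\langle V\rangle=0$. By the spectral theorem there is a probability measure $\nu$ on $[-L,L]$ with
\begin{equation}\label{eq:Sigrep}
\Sigma_E(z)=\langle PV\rangle-\gamma\int\frac{\nu(\dif x)}{x-\omega_2(z)}.
\end{equation}
Thus $\Im\Sigma_E\le0$, and $\Sigma_E(z)=\langle PV\rangle+\gamma/z+\mathcal O(z^{-2})$ at infinity. So $\mc(E,\cdot)$ is the Stieltjes transform of a probability measure with variance $\gamma$.

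If $\Im m_2(z)\le\frac12\Im m_1(E)$, then $|1-p_\pm|\gtrsim1$ by \eqref{eq:polar}. Replacing $M_2$ by $M_2^*$ in \eqref{eq:c} conjugates $\mc$ and changes $p_\pm$ by at most $2\|M_1\|\Im m_2$. Hence $\Im\mc(E,z)\lesssim\Im m_2(z)$ for such $z$, which gives the density bound.

\smallskip\noindent\underline{Part (2):} The inclusion of the half-disc follows from Lemma \ref{lem:stab}(1), because $\Im m_1(E)\ge\pi\kappa$. The function $\omega_2$ inverts $\omega\mapsto\omega-\langle(D_2-\omega)^{-1}\rangle$. The derivative of this map at $\omega_2(E)$ is $1-\langle M_2(E)^2\rangle$, whose modulus is of order one by \eqref{eq:polar}. For small $r_0$, the inverse function theorem therefore extends $\omega_2$ to the disc, with $\Im\omega_2\sim1$ and $|\omega_2'|\lesssim1$. By \eqref{eq:Sigrep},
\[
|\Sigma_E|\lesssim\Delta,\qquad|\Sigma_E'|\lesssim\Delta^2,\qquad-\Im\Sigma_E\sim\Delta^2
\]
on the disc. The contraction principle gives a unique $z_E$, with $|\ms|\lesssim\Delta$ and $\Gamma\sim\Delta^2$. Since $\|\partial_EP\|\lesssim1$ and $|p_0|\sim1$, the definition \eqref{eq:Sigma} gives $|\partial_E\Sigma_E|\lesssim\Delta$. Hence $|\partial_E\ms|\lesssim\Delta$.

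The function $(z_E-z)\mc(E,z)$ is holomorphic on the disc and equals $1+\mathcal O(\Delta^2)$. This proves \eqref{eq:cbound}. It also shows that $\mc(E,z)=\mathfrak r/(z_E-z)+\mathcal O(\Delta^2)$ for $|z-E_*|\le3r_0$, with a constant $\mathfrak r=1+\mathcal O(\Delta^2)$. So at $E_*+x$ with $|x|\le r_0$, the density of $\mu_E$ is
\[
\frac{\Re\mathfrak r}\pi\,\frac{\Gamma/2}{x^2+\Gamma^2/4}-\frac{\Im\mathfrak r}\pi\,\frac x{x^2+\Gamma^2/4}+\mathcal O(\Delta^2).
\]
The odd term integrates to zero on symmetric intervals, and the total mass of $\mu_E$ is one. This gives \eqref{eq:tail}. The Fourier transform of $x/(x^2+\Gamma^2/4)$ restricted to $[-r_0,r_0]$ is bounded uniformly in $t$ and $\Gamma$, by the second mean value theorem and the boundedness of the sine integral. The Cauchy term and \eqref{eq:tail} now give \eqref{eq:FT}.
\end{proof}

\section{Characteristic flow: Theorem \ref{thm:LL} with a Gaussian component}\label{sec:flow}

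Fix $w,z$ as in Theorem \ref{thm:LL}. We normalize the matrix in \eqref{eq:LL} by setting
\begin{equation}\label{eq:Y}
g:=\eta_1G_1,\qquad X:=\mc^{-1}G_2-1,\qquad\vartheta:=\sqrt{\eta_1/\eta_2},\qquad\Y:=\vartheta^{-1}gXg^*.
\end{equation}
The goal is $\|\Y\|\lesssim1$. Let $\widehat W$ satisfy Assumption \ref{ass:W}. Let $\BM_s$ be an independent Hermitian Brownian motion such that $\BM_1$ has the same covariance as $\widehat W$. Put $W_\tau:=2^{-1/2}\widehat W+\BM_{\tau-1/2}$ for $\tau\in[1/2,1]$.

\begin{proposition}[Gaussian divisible matrices]\label{prop:zig}
There is a constant $A\ge1$ such that $\|\Y\|\le2A$ w.v.h.p.\ for $W=W_1$.
\end{proposition}

\subsection{The flow}
The numbers $m_1=m_1(w)$, $m_2=m_2(z)$ and $p_\pm$ are kept fixed. Define
\[
w_\tau:=w+(1-\tau)m_1,\qquad z_\tau:=z+(1-\tau)m_2.
\]
In this section $G_1:=(D_1+W_\tau-w_\tau)^{-1}$, $G_2:=(D_2+W_\tau-z_\tau)^{-1}$, $\eta_1:=\Im w_\tau$ and $\eta_2:=\Im z_\tau$ all depend on $\tau$. We have
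\begin{equation}\label{eq:eta}
\eta_1\lesssim\eta_2,\qquad n:=N\eta_1\ge N^\epsilon,\qquad\eta_j(s)\sim\eta_j(\tau)+\tau-s\quad(s\le\tau),\qquad\int_{1/2}^1\frac{\dif\tau}{\eta_1}\lesssim\log N.
\end{equation}
Write $G_+:=G_1$, $G_-:=G_1^*$, $m_+:=m_1$, $m_-:=\overline m_1$, and
\[
q_\pm:=\frac{p_\pm}{1-\tau p_\pm},\qquad\mc:=\frac{q_+-q_-}{2\ii\Im m_1},\qquad\text{so that}\qquad\dot q_\pm=q_\pm^2,\quad\dot\mc=(q_++q_-)\mc.
\]
With these choices \eqref{eq:Y} depends on $\tau$, and at $\tau=1$ it has its original meaning.

The MDE for the deformation $D_j/\sqrt\tau$ at $w_\tau/\sqrt\tau$, respectively $z_\tau/\sqrt\tau$, is solved by $\sqrt\tau M_j$. So \eqref{eq:1G}, Cauchy's formula and Lemma \ref{lem:stab}(1) give, w.v.h.p.,
\begin{equation}\label{eq:1Gflow}
|\langle G_j\rangle-m_j|\le\frac{N^\xi}{N\eta_j},\qquad\langle|G_j|^2\rangle\lesssim\frac1{\eta_j},\qquad|\langle G_1^2\rangle|\lesssim1+\frac{N^\xi}{N\eta_1^2}.
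\end{equation}
By a grid argument this holds for all $\tau$ at once. All processes below are stopped if \eqref{eq:1Gflow} fails.

The It\^o rule is $\dif\BM\,Q\,\dif\BM=\cS[Q]\dif\tau$, where
\[
\cS[Q]=\langle Q\rangle+N^{-1}\Theta[Q],\qquad\Theta[Q]_{ab}=\theta_{ab}Q_{ba},\qquad|\theta_{ab}|\lesssim1.
\]
In particular $\|\Theta[Q]\|\le\|\Theta[Q]\|_2\lesssim\|Q\|_2$. The quadratic variation of $\Tr Q\,\dif\BM$ grows at rate at most $CN^{-1}\|Q\|_2^2$. If the quadratic variation of a continuous martingale is bounded by a deterministic increasing function $v(\tau)\in[N^{-C},N^C]$, then w.v.h.p.\ the martingale is bounded by $N^\xi\sqrt{v(\tau)}$ for all $\tau$. We use this without further comment. For $(G,m)=(G_\pm,m_\pm)$ or $(G_2,m_2)$,
\begin{equation}\label{eq:dG}
\dif G=-G\,\dif\BM\,G+G(\cS[G]-m)G\,\dif\tau.
\end{equation}

The next lemma is a weak form of the averaged law of \cite{CEHK}. We include its proof because Assumption \ref{ass:W} allows general $\E\chi_{\mathrm{od}}^2$ and $\E\chi_{\mathrm d}^2$.

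\begin{lemma}[Two-resolvent trace]\label{lem:2G}
Let $\mathfrak u_\pm:=\langle G_\pm G_2\rangle-q_\pm$. W.v.h.p., $|\mathfrak u_\pm|\le N^{3\xi}/(N\eta_1\eta_2)$ for all $\tau\in[1/2,1]$.
\end{lemma}

\begin{proof}
We drop the sign. By \eqref{eq:dG},
\begin{align*}
\dif\mathfrak u&=(2q+\mathfrak u)\mathfrak u\,\dif\tau+\mathfrak e\,\dif\tau-\langle(GG_2G+G_2GG_2)\dif\BM\rangle,\\
\mathfrak e&:=\langle(\cS[G]-m)GG_2G\rangle+\langle(\cS[G_2]-m_2)G_2GG_2\rangle+N^{-1}\langle\Theta[GG_2]G_2G\rangle.
\end{align*}
Estimate two resolvents in Hilbert--Schmidt norm by \eqref{eq:1Gflow} and the others in operator norm. This gives $|\mathfrak e|\lesssim N^\xi/(N\eta_1^2\eta_2)$, and a quadratic variation rate at most $C/(N^2\eta_1^3\eta_2^2)$.

Put $v:=(1-\tau p)^2\mathfrak u$, which removes the term $2q\mathfrak u$, and $\Psi(\tau):=|1-\tau p|^2/(N\eta_1\eta_2)$. By Lemma \ref{lem:stab}(2), $|1-\tau p|\gtrsim\eta_2\gtrsim\eta_1$. Together with \eqref{eq:eta}, this gives $\Psi(s)\lesssim\Psi(\tau)$ for $s\le\tau$. Proposition \ref{prop:known}(b) gives $|v(1/2)|\prec\Psi(1/2)$. Up to the first time at which $|v|=N^{3\xi}\Psi$, we therefore have
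\[
|v(\tau)|\le N^{2\xi}\Psi(\tau)+CN^{3\xi}\Psi(\tau)\int_{1/2}^\tau\frac{N^{3\xi}\,\dif s}{N\eta_1\eta_2}\le2N^{2\xi}\Psi(\tau).
\]
So that time is never reached.
\end{proof}

\subsection{Schatten norms: Proof of Proposition \ref{prop:zig}}
Recall that $\beta=|1-p_-|\le2$. We start at $\tau_0:=1-\beta/4$. Since $\Re(1-p_\pm)\ge0$, we have $|1-\tau p_\pm|\sim|1-p_\pm|+1-\tau$. So Lemma \ref{lem:stab}(2) gives, on $[\tau_0,1]$,
\begin{equation}\label{eq:beta}
|\mc|\sim1/\beta,\qquad|q_\pm|\lesssim1/\beta,\qquad\eta_2\lesssim\beta,\qquad\eta_1(\tau_0)\sim\eta_2(\tau_0)\sim\beta.
\end{equation}

We normalize traces by $n$, writing $\tr:=n^{-1}\Tr$ and $|Q|_k:=(\tr|Q|^k)^{1/k}$. Then $\|g\|\le1$ and $|g|_2^2=\Im\langle G_1\rangle\lesssim1$. For signs $\sigma,\sigma'$ put $g_\sigma:=\eta_1G_\sigma$ and $\Y_{\sigma\sigma'}:=\vartheta^{-1}g_\sigma Xg_{\sigma'}$. These four matrices have the same singular values as $\Y=\Y_{+-}$. For a large constant $A$, define
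\[
\Omega_k:=\tr|\Y|^k,\qquad b_k:=A^{k-1/2}/k^2,\qquad K:=2\lceil(\log N)^2\rceil.
\]
We stop the flow when the bound of Lemma \ref{lem:2G} fails, or when equality is reached in one of
\begin{equation}\label{eq:stop}
|\tr\Y_{\sigma\sigma'}|\le A,\qquad\Omega_k\le b_k\quad(k=2,4,\dots,K).
\end{equation}
Up to this time $\|\Y\|\le An^{1/K}\le2A$. It thus suffices to show that \eqref{eq:stop} stays strict. Below, implicit constants do not depend on $A$ or $k$. Bounded powers of $A$ and $K$ are absorbed into $N^{C\xi}$.

At $\tau_0$ we have $\|X\|\lesssim1$ and $\vartheta\sim1$ by \eqref{eq:beta}. Hence $|\tr\Y_{\sigma\sigma'}|\le C$ and $\Omega_k\le C^k\le b_k/2$ if $A$ is large.

\smallskip\noindent\underline{Part (1): The equation.} Fix $\sigma,\sigma'$. Let $Y:=G_\sigma XG_{\sigma'}=\Lambda\Y_{\sigma\sigma'}$, where $\Lambda:=\eta_1^{-3/2}\eta_2^{-1/2}$. Put
\[
\cR:=\alpha g_\sigma G_2,\qquad\cR':=\alpha G_2g_{\sigma'},\qquad\alpha^2:=\eta_1/(\vartheta\mc).
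\]
By the Ward identity, $\cR\cR^*$ and $\cR'^*\cR'$ are unitarily equivalent to $\vartheta|\mc|^{-1}\Im[\mc(gg^*+\vartheta\Y)]$. Hence
\begin{equation}\label{eq:R}
\|\cR\|^2+\|\cR'\|^2\lesssim A,\qquad|\cR|_2^2+|\cR'|_2^2\lesssim\vartheta+\vartheta^2|\tr\Y|.
\end{equation}
It\^o's formula and \eqref{eq:dG} give
\begin{equation}\label{eq:dY}
\dif Y=\frac\Lambda{\eta_1}(\dif\mathcal N+\mathcal E\,\dif\tau)+\Big[(q_\sigma+q_{\sigma'}-q_+-q_-)(Y+G_\sigma G_{\sigma'})+\langle Y\rangle G_\sigma G_{\sigma'}\Big]\dif\tau,
\end{equation}
where
\begin{align*}
\dif\mathcal N&:=-g_\sigma\,\dif\BM\,\Y_{\sigma\sigma'}-\Y_{\sigma\sigma'}\,\dif\BM\,g_{\sigma'}-\cR\,\dif\BM\,\cR',\\
\mathcal E&:=g_\sigma(\cS[G_\sigma]-m_\sigma)\Y_{\sigma\sigma'}+\Y_{\sigma\sigma'}(\cS[G_{\sigma'}]-m_{\sigma'})g_{\sigma'}+\cR(\cS[G_2]-m_2)\cR'\\
&\qquad+n^{-1}\big(g_\sigma\Theta[\cR]\cR'+\cR\Theta[\cR']g_{\sigma'}+g_\sigma\Theta[\Y_{\sigma\sigma'}]g_{\sigma'}\big)\\
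&\qquad+\eta_1(\mathfrak u_\sigma+\mathfrak u_{\sigma'})\big(\Y_{\sigma\sigma'}+\vartheta^{-1}g_\sigma g_{\sigma'}\big).
\end{align*}
We have $\|\cS[G]-m\|\lesssim N^\xi n^{-1/2}$ for all three resolvents, $\|\Theta[Q]\|\lesssim n^{1/2}|Q|_2$, and $\eta_1|\mathfrak u_\pm|\le N^{3\xi}\vartheta^2/n$. The outer factors are bounded in both $\|\cdot\|$ and $|\cdot|_2$, by \eqref{eq:stop} and \eqref{eq:R}. Therefore
\begin{equation}\label{eq:E}
\|\mathcal E\|+|\mathcal E|_2+|\tr\mathcal E|\le N^{C\xi}n^{-1/2}.
\end{equation}
Similarly, the quadratic variation rate of $\tr\mathcal N$ is at most $N^{C\xi}\eta_1/n^2$.

\smallskip\noindent\underline{Part (2): Traces.} Note that $\langle Y\rangle=(\eta_1\eta_2)^{-1/2}\tr\Y_{\sigma\sigma'}$. Suppose first that $\sigma\ne\sigma'$, so that the first term in the square bracket of \eqref{eq:dY} vanishes. Put $h:=\eta_1\langle Y\rangle=\vartheta\tr\Y$. Since $\dot\eta_1=-\Im m_1$ and $\eta_1\langle G_1G_1^*\rangle=\Im\langle G_1\rangle$,
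\[
\dif h=(\eta_1\eta_2)^{-1/2}\big(\tr\dif\mathcal N+\tr\mathcal E\,\dif\tau+\Im(\langle G_1\rangle-m_1)\tr\Y\,\dif\tau\big).
\]
Moreover, $h=(\mathfrak u_+-\mathfrak u_-)/(2\ii\mc)+\Im(m_1-\langle G_1\rangle)$, so $|h(\tau_0)|\le N^{C\xi}/(N\beta)$. The drift of $h$ is at most $N^{C\xi}\eta_1^{-1}(N\eta_2)^{-1/2}$, and its martingale part is at most $N^{C\xi}\vartheta/n$. Integration gives $|h|\le N^{C\xi}(N\eta_2)^{-1/2}=N^{C\xi}\vartheta n^{-1/2}$.

If $\sigma=\sigma'$, then
\[
\dif\langle Y\rangle=\big[\sigma(q_+-q_-)(\langle Y\rangle+\langle G_\sigma^2\rangle)+\langle G_\sigma^2\rangle\langle Y\rangle\big]\dif\tau+\Lambda(\tr\dif\mathcal N+\tr\mathcal E\,\dif\tau).
\]
By \eqref{eq:1Gflow} and \eqref{eq:beta}, $\int_{\tau_0}^1(|q_\pm|+|\langle G_\sigma^2\rangle|)\dif\tau\lesssim1$, and initially $|\langle Y\rangle|\lesssim1/\beta$. The last term integrates to at most $N^{C\xi}(n\eta_1\eta_2)^{-1/2}$. Gronwall's lemma yields $|\langle Y\rangle|\lesssim1/\beta+N^{C\xi}(n\eta_1\eta_2)^{-1/2}$. Since $\eta_2\lesssim\beta$, we have shown
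\begin{equation}\label{eq:traces}
|\tr\Y|\le N^{C\xi}n^{-1/2},\qquad|\tr\Y_{\sigma\sigma}|\lesssim\vartheta+N^{C\xi}n^{-1/2}.
\end{equation}
For large $A$, the first condition in \eqref{eq:stop} thus stays strict. Also, \eqref{eq:R} improves to $|\cR|_2^2+|\cR'|_2^2\lesssim\vartheta$.

\smallskip\noindent\underline{Part (3): The moment equation.} From now on $(\sigma,\sigma')=(+,-)$, and \eqref{eq:dY} becomes
\[
\eta_1\,\dif\Y=\dif\mathcal N+\mathcal E'\dif\tau-\tfrac12(3\Im m_1+\vartheta^2\Im m_2)\Y\,\dif\tau,\qquad\mathcal E':=\mathcal E+(\tr\Y)gg^*.
\]
By \eqref{eq:E}, \eqref{eq:traces} and interpolation, $|\mathcal E'|_k\le N^{C\xi}n^{-1/2}$ for all $k\ge2$.

Assign degree $1$ to $\Y$, degree $1/2$ to $\cR$ and $\cR'$, and degree $0$ to $g$, and likewise to their adjoints. Each term of $\dif\mathcal N$ or $\dif\mathcal N^*$ has the form $-\mathcal L\,\dif\BM\,\mathcal L'$ with $\deg\mathcal L+\deg\mathcal L'=1$. Apply It\^o's formula to $\Omega_k=\tr(\Y\Y^*)^{k/2}$ for even $k\le K$. Each pair of positions $i<j$, together with a choice of one term at each position, contributes
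\begin{equation}\label{eq:ito}
\frac1{\eta_1}\Big[\tr Q\,\tr Q'+\mathcal O\Big(\frac{|Q|_2|Q'|_2}n\Big)\Big]\dif\tau,\qquad Q=\mathcal L_i'\,\Y^{(j-i-1)}\mathcal L_j,\quad Q'=\mathcal L_j'\,\Y^{(k-j+i-1)}\mathcal L_i.
\end{equation}
Here $\Y^{(l)}$ is an alternating product of $l$ factors $\Y,\Y^*$, and $\deg Q+\deg Q'=k$. In exactly $k$ of these terms one of the degrees is zero, and then $\tr Q\tr Q'=\tr(g^*g)\,\Omega_k=\Im\langle G_1\rangle\,\Omega_k$. Let $\mathcal Q_k$ be the sum of $\tr Q\tr Q'$ over all other terms. Taking into account that $\dot n/n=-\Im m_1/\eta_1$, we get
\begin{equation}\label{eq:dOm}
\dif\Omega_k=\Big[-\Big(\frac k2-1\Big)\Im m_1\,\Omega_k-\frac k2\vartheta^2\Im m_2\,\Omega_k+\mathcal Q_k\Big]\frac{\dif\tau}{\eta_1}+\dif\mathfrak e_k,\qquad|\mathfrak e_k|\le N^{-\epsilon/4}b_k.
\end{equation}

It remains to justify the bound on $\mathfrak e_k$. We have $\Omega_{2l}\le A^{2l}$ for $2l\le K$, and $\Omega_{2l}\le\|\Y\|^{2l-K}\Omega_K\le A^{2l}n$ for $K<2l\le2K$. So a product $Q$ as above satisfies $|Q|_2\le N^\xi A^{\deg Q}$ if it has at most $K/2$ factors $\Y,\Y^*$. Otherwise the bound holds with an extra factor $n^{1/2}$. The latter case occurs for at most one of $Q,Q'$. Hence the $\mathcal O$-terms in \eqref{eq:ito} contribute a drift of at most $N^{C\xi}n^{-1/2}b_k/\eta_1$. By H\"older's inequality, the same is true of $\mathcal E'$ and of the replacement of $\Im\langle G_1\rangle$ by $\Im m_1$. The martingale part of $\Omega_k/b_k$ has quadratic variation rate at most $N^{C\xi}/(n\eta_1)$. Now \eqref{eq:eta} gives the bound on $\mathfrak e_k$.

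\smallskip\noindent\underline{Part (4): The second moment.} The terms of $\mathcal Q_2$ that contain no $\cR,\cR'$ are $\tr(\Y g)\tr(\Y^*g)$ and its complex conjugate. Since $g^*g=(g-g^*)/2\ii$, each of these traces is a linear combination of the $\tr\Y_{\sigma\sigma'}$ or their conjugates, so \eqref{eq:traces} applies. For the other terms we use Cauchy--Schwarz and $|\cR|_2^2+|\cR'|_2^2\lesssim\vartheta$. This gives
\[
|\mathcal Q_2|\lesssim\vartheta^2+\vartheta\sqrt{\Omega_2}+N^{C\xi}/n.
\]
By \eqref{eq:dOm}, the equation for $\Omega_2/\eta_2$ has no linear term. Also, by \eqref{eq:eta},
\[
\int_{\tau_0}^\tau\frac{\vartheta\,\dif s}{\eta_1\eta_2}=\int_{\tau_0}^\tau\frac{\dif s}{\eta_1^{1/2}\eta_2^{3/2}}\lesssim\frac1{\eta_2(\tau)}.
\]
Hence $\Omega_2(\tau)\lesssim1+\sup_{s\le\tau}\sqrt{\Omega_2(s)}$, that is, $\Omega_2\lesssim1$. For large $A$ this is less than $b_2/2$.

\smallskip\noindent\underline{Part (5): Higher moments.} We claim that every $Q$ in \eqref{eq:ito} of degree $d>0$ satisfies
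\begin{equation}\label{eq:deg}
|\tr Q|\lesssim A^{d-1/2}/d^2.
\end{equation}
Let $Q$ have $l$ factors $\Y,\Y^*$, so that $l\le d\le l+1$. Suppose that $l\ge2$. Then $\Omega_l\lesssim b_l$, where for odd $l$ we use $\Omega_l^2\le\Omega_{l-1}\Omega_{l+1}$. H\"older's inequality and \eqref{eq:R} give $|\tr Q|\lesssim\Omega_lA^{d-l}$, as claimed. Suppose now that $l\le1$. All of $g,\cR,\cR',\Y$ have $|\cdot|_2$-norm $\mathcal O(1)$, by Parts (2) and (4). If $Q$ has two factors, then $|\tr Q|\lesssim1$. If it has three, then the middle one is $\Y$ or $\Y^*$, and we bound the last one in operator norm to get $|\tr Q|\lesssim A^{d-1}$. This proves \eqref{eq:deg}.

Each value $d\in\frac12\mathbf Z$ occurs $\mathcal O(k)$ times in $\mathcal Q_k$. Therefore
\[
|\mathcal Q_k|\lesssim k\sum_{0<d<k}\frac{A^{k-1}}{d^2(k-d)^2}\lesssim kA^{-1/2}b_k.
\]
For $k\ge4$ we have $k/2-1\ge k/4$. If $A$ is large, the square bracket in \eqref{eq:dOm} is thus negative whenever $\Omega_k\ge b_k/2$. Integrating from the last time at which $\Omega_k\le b_k/2$, we obtain $\Omega_k\le b_k/2+2N^{-\epsilon/4}b_k<b_k$. So \eqref{eq:stop} stays strict up to $\tau=1$. \qed

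\section{Comparison: Proof of Theorem \ref{thm:LL}}\label{sec:comp}

We return to the time-independent notation \eqref{eq:Y}. Put $\delta:=\epsilon/1000$ and $r:=\lfloor N^{\epsilon/3}\rfloor$, where we may assume $\epsilon<1$. For $0<\alpha\le1-\epsilon$, consider the following a priori bound.
\begin{quote}
$\mathbf H(\alpha)$: For all fixed $L,\kappa,(C_p)$, and for each pair $w,z$ as in Theorem \ref{thm:LL} with $\eta_1\ge N^{-\alpha}$, we have $\|\Y\|\le N^{2\delta}$ w.v.h.p.
\end{quote}
In Steps (i) and (ii) we assume $\mathbf H(\alpha)$, fix such a pair $w,z$, and prove $\|\Y\|\lesssim1$. Step (iii) closes the induction.

\subsection{Step (i): Influence of a single entry}
For an arbitrary complex matrix $B$ define
\begin{align*}
\Y(B)&:=\vartheta^{-1}\eta_1^2\,(D_1+B-w)^{-1}\big(\mc^{-1}(D_2+B-z)^{-1}-1\big)(D_1+B-\overline w)^{-1},\\
F(B)&:=1+\Tr\big(\Y(B)\Y(B^*)^*/(2A)^2\big)^{K/2},
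\end{align*}
with $A,K$ from Section \ref{sec:flow}. Both functions are holomorphic wherever the inverses exist. For Hermitian $B$ we have $F(B)=1+\|\Y(B)/2A\|_K^K$.

\begin{lemma}[Complex perturbations]\label{lem:pert}
There are constants $0<\varrho<\varrho_0\le1$, with $\varrho$ depending on $\epsilon$, such that the following hold. Let $Z$ be supported in $S\times S$ for some index set with $|S|\le2r$.
\begin{enumerate}
\item W.v.h.p., $\|\Y(W+Z)\|\le N^{10}$ simultaneously for all such $Z$ with $\|Z\|\le\varrho_0$.
\item For each deterministic such $Z$ with $\|Z\|\le\varrho$, w.v.h.p.\ $\|\Y(W+Z)\|\le N^{3\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be one of $G_1(w),G_1(\overline w),G_2(z)$. By \eqref{eq:1G}, its $S\times S$ block has norm at most $\kappa^{-1}+2rN^{\xi-\epsilon/2}\le\kappa^{-1}+1$. Take $\varrho_0:=(2\kappa^{-1}+2)^{-1}$. The perturbed resolvent equals $G-G(Z-ZGZ+\cdots)G$, and the series has norm at most one. This proves (1).

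Let $Z$ be Hermitian with $\|Z\|\le\varrho_0$. Then $\langle|Z|\rangle\le2r/N$, so by Lemma \ref{lem:stab}(1), $w$ and $z$ lie in the domains $\cD_j(\kappa/2)$ of the deformations $D_j+Z$. By Lemma \ref{lem:stab}(3), these deformations change $\mc$ by a relative amount $\mathcal O(r/(N\eta_2))=\mathcal O(\vartheta^2)$. Applying $\mathbf H(\alpha)$ to them gives $\|\Y(W+Z)\|\lesssim N^{2\delta}$ w.v.h.p.

In general, write $Z=Z'+\ii Z''$ with Hermitian $Z',Z''$, and consider
\[
\lambda\mapsto\Y\big(W+Z'+\lambda\tfrac{\varrho_0}{4\varrho}Z''\big).
\]
If $\varrho\le\varrho_0/2$, this function is holomorphic and bounded by $N^{10}$ for $|\lambda|\le2$. By the Hermitian case and a grid argument, it is $\mathcal O(N^{2\delta})$ on $[-1,1]$. Apply the two-constants theorem in the upper half of the unit disc at $\lambda=4\ii\varrho/\varrho_0$. It gives $\|\Y(W+Z)\|\lesssim N^{2\delta+C\varrho/\varrho_0}$ with an absolute constant $C$. Choose $\varrho$ to be a small multiple of $\delta\varrho_0$.
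\end{proof}

Let $\partial_{ab}^j$ denote any derivative of order $j$ in the variables $B_{ab}$ and $B_{ba}$.

\begin{lemma}[Small average influence]\label{lem:infl}
W.v.h.p., for $1\le j\le5$,
\begin{equation}\label{eq:infl}
|\partial^j_{ab}F(B)|\le N^{16\delta}F(B),\qquad\frac1{N^2}\sum_{a\le b}|\partial^j_{ab}F(W)|\lesssim\frac{N^{16\delta}}{\sqrt r}F(W).
\end{equation}
The first bound holds for all $a,b$ and all Hermitian $B$ that differ from $W$ only in the entries $(a,b),(b,a)$, and there by at most $\varrho/2$.
\end{lemma}

\begin{proof}
For Hermitian $B$, write $\Y(B+Z)=\Y(B)+\mathcal P$ and $\Y(B+Z^*)^*=\Y(B)^*+\mathcal P'$. Expand $F(B+Z)$ in powers of $\mathcal P,\mathcal P'$, and let $F_5(Z)$ be the sum of the terms of order at most five. This function is holomorphic in $Z$ and has the same Taylor coefficients as $F(B+Z)$ up to order five. H\"older's inequality and $\|\mathcal P\|_K\le2\|\mathcal P\|$ give
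\begin{equation}\label{eq:F5}
|F_5(Z)|\lesssim K^5F(B)\,(1+\|\mathcal P\|+\|\mathcal P'\|)^5.
\end{equation}
For $Z$ supported on the entries $(a,b),(b,a)$, a polynomial net makes Lemma \ref{lem:pert}(2) uniform in $Z$, up to a constant factor. Cauchy's estimate then gives the first bound.

Next take $B=W$ and at most $r$ disjoint pairs $a_i<b_i$. Let $Z$ have independent entries at the positions $(a_i,b_i)$ and $(b_i,a_i)$, uniform on the circle of radius $\varrho$, and zeros elsewhere. Then $\|Z\|=\varrho$. By Lemma \ref{lem:pert}(2) and Fubini's theorem, w.v.h.p.\ the bound $\|\mathcal P\|+\|\mathcal P'\|\le4N^{3\delta}$ fails only on a set of $Z$ of measure at most $N^{-200}$. On that set we use Lemma \ref{lem:pert}(1). Parseval's identity on the torus and \eqref{eq:F5} yield
\[
\sum_i|\partial^j_{a_ib_i}F(W)|^2\le C_\varrho\,\E_Z|F_5(Z)|^2\le N^{32\delta}F(W)^2.
\]
By an edge coloring of the complete graph, the pairs $a<b$ can be partitioned into $\mathcal O(N^2/r)$ such families. Apply Cauchy--Schwarz within each family, and use the first bound for the $N$ diagonal terms.
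\end{proof}

\subsection{Step (ii): Removing the Gaussian component}
Let $\mathsf x$ be independent of the entry variables, equal to $2^{3/2}$ with probability $1/8$ and to zero otherwise. Then $\E\mathsf x^2=1$ and $\E\mathsf x^3=2^{3/2}$. Let $\widehat W$ have the entry variables $\mathsf x\chi_{\mathrm d}$ and $\mathsf x\chi_{\mathrm{od}}$. The entries of the corresponding Gaussian divisible matrix $W_1$ have the same mixed moments as those of $W$ up to order three.

For $s\in[0,1]$, let $W^s$ be the Wigner matrix whose entry laws are the mixtures of those of $W$ and $W_1$, with weights $s$ and $1-s$. Lemma \ref{lem:infl} applies to $W^s$ uniformly in $s$. Fix a large $\mathsf D$ and put
\[
\Phi:=\phi(F),\qquad\phi(x):=\frac x{x+N^{\mathsf D}}.
\]
Then $0\le\Phi\le1$ on Hermitian matrices, and $x^j|\phi^{(j)}(x)|\le j!\,\phi(x)$. By \eqref{eq:infl} and the chain rule, w.v.h.p.
\begin{equation}\label{eq:Phi}
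\frac1{N^2}\sum_{a\le b}|\partial^4_{ab}\Phi(W^s)|\lesssim\frac{N^{64\delta}}{\sqrt r}\Phi(W^s),\qquad|\partial^5_{ab}\Phi(B)|\lesssim N^{80\delta}\Phi(W^s).
\end{equation}
The second bound holds for Hermitian $B$ that differ from $W^s$ by at most $N^{-1/3}$ in the entries $(a,b),(b,a)$. Here we used that $\Phi(B)\sim\Phi(W^s)$ for such $B$, by the first bound in \eqref{eq:infl}. At all Hermitian matrices, the derivatives of $\Phi$ up to order five are deterministically bounded by $N^C$, by \eqref{eq:F5}. Exceptional events therefore contribute at most $N^{-\mathsf D}$ below.

The derivative $\partial_s\E\Phi(W^s)$ is a sum over $a\le b$. The $(a,b)$ term is the difference of the expectations of $\Phi$ when that entry has the law of $W$, respectively of $W_1$. Expand both expectations to fourth order around the matrix in which this entry is zero. The terms of order at most three cancel. In the fourth-order terms, move the base point back to $W^s$, at the cost of another fifth-order remainder. All entries are at most $N^{-1/2+\xi}$ w.v.h.p., so \eqref{eq:Phi} gives
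\[
|\partial_s\E\Phi(W^s)|\lesssim\big(N^{64\delta-\epsilon/6}+N^{80\delta+5\xi-1/2}\big)\E\Phi(W^s)+N^{-\mathsf D}.
\]
Both exponents in the bracket are negative.

By Proposition \ref{prop:zig}, $F(W_1)\le1+N$ w.v.h.p., so $\E\Phi(W_1)\lesssim N^{1-\mathsf D}$. Gronwall's lemma gives $\E\Phi(W)\lesssim N^{1-\mathsf D}$. Thus $F(W)\le N^{\mathsf D}$ outside an event of probability $\mathcal O(N^{1-\mathsf D})$, and then $\|\Y\|\le2AN^{\mathsf D/K}\le4A$. Since $\mathsf D$ is arbitrary, we have shown that
\begin{equation}\label{eq:sharp}
\mathbf H(\alpha)\quad\Longrightarrow\quad\|\Y\|\le4A\ \text{ w.v.h.p.\ whenever }\eta_1\ge N^{-\alpha}.
\end{equation}

\subsection{Step (iii): Induction on the scale}
The bound $\mathbf H(\delta)$ holds deterministically, because there $\|X\|\lesssim N^\delta$ and $\vartheta^{-1}\lesssim N^{\delta/2}$. We show that the conclusion of \eqref{eq:sharp} implies $\mathbf H(\alpha')$ for $\alpha':=\min\{\alpha+\delta,1-\epsilon\}$.

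Let $N^{-\alpha'}\le\eta_1<\eta':=N^{-\alpha}$. Put $w':=\Re w+\ii\eta'$, which lies in $\cD_1(\kappa/2)$, and $g':=\eta'G_1(w')$. Since $|g|\le|g'|$ and these matrices commute, $\|gQg^*\|\le\|g'Qg'^*\|$ for every $Q$.

If $\eta_2\ge\eta'$, then \eqref{eq:sharp} at $(w',z)$ and Lemma \ref{lem:stab}(3) give $\|gXg^*\|\lesssim\sqrt{\eta'/\eta_2}\le N^{\delta/2}\vartheta$.

If $\eta_2<\eta'$, put $z':=\Re z+\ii\eta'\in\cD_2(\kappa/2)$. Then \eqref{eq:mono}, \eqref{eq:sharp} at $(w',z')$ and Lemma \ref{lem:stab}(3) give
\[
\|gG_2(z)g^*\|\lesssim N^\delta\|g'G_2(z')g'^*\|\lesssim N^\delta|\mc(w',z')|\lesssim N^\delta|\mc(w,z)|.
\]
In this case $\vartheta\ge N^{-\delta/2}$, so $\|\Y\|\lesssim N^{3\delta/2}$.

In both cases $\mathbf H(\alpha')$ follows. After at most $1/\delta$ steps we obtain \eqref{eq:sharp} with $\alpha=1-\epsilon$, for each fixed pair $w,z$. Both sides of \eqref{eq:LL} are Lipschitz in $w,z$ with constant $N^C$, so a grid argument makes the bound simultaneous. This completes the proof of Theorem \ref{thm:LL}. \qed

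\end{document}
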